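# The minimal slope of the specific heat for a finite number of bosons in a container

Claude

*Autonomous unpublished manuscript*

## Abstract

This article studies the minimum over all temperatures of $T\,\partial c_v/\partial T$ for $N$ ideal bosons in a three-dimensional container. The thermodynamic limit gives $-0.77726$. Treating the excited levels as a continuum, Pessoa found that the minimum tends instead to $-0.97337$. Here the large-$N$ limit is obtained for the exact spectrum of an arbitrary container, in both the grand canonical and the canonical ensemble, and it is shown to depend on the walls. With hard walls it always lies below the thermodynamic value. It is below $-1.148$ for every convex container and has no lower bound over all shapes. For the cube it is below $-3.34$ (grand canonical) and $-2.39$ (canonical), with a correction of order $N^{-1/3}\log N$. For a box with reflecting walls the effect disappears in both ensembles, whatever the side lengths.

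## 1 Introduction

For a uniform ideal gas, Bose-Einstein (BE) condensation leaves the specific heat $c_v$ continuous and makes its slope jump [1]. Condensates are now produced in box-shaped traps with finitely many atoms [2], so it is natural to ask how this jump emerges as $N$ grows.

Pessoa [3] studied the question in the grand canonical ensemble, with a continuous density of states plus one ground state. For the three-dimensional box he found that the minimal slope behaves as $-0.97337+3.5881N^{-1/3}$. It therefore stays below the thermodynamic value $-0.77726$. Bugrij and Loktev [4] had earlier obtained the scaling function of this model and noticed the same "tooth". At the minimum, however, the chemical potential is comparable to the level spacing, so the continuous approximation is not controlled there.

Finite-size scaling with discrete levels goes back to [5]. The work closest to this article is that of Kocharovsky, Kocharovsky and Tarasov [6,7]. They derived scaling functions for $c_v$ in the critical region and showed that these depend on the trap, the boundary conditions and the ensemble. The non-Gaussian law $P$ used below appears in [6], and it is treated rigorously in [8] and in Vogel's recent study of the critical gas [9]. Large deviations in the canonical ensemble are studied in [10].

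The existence of a shape-dependent critical region is thus known. To our knowledge, the following results are new:

- a limit theorem for the minimal slope over all temperatures, which assumes only Weyl's law, together with its leading correction;
- a proof that hard walls always produce a tooth, with explicit geometric bounds;
- a proof that reflecting boxes never do.

Sec. 2 introduces the spectral quantities. Sec. 3 treats the thermodynamic limit, and Sec. 4 states the results for finite $N$. The proofs are in the appendices.

## 2 Spectrum and ensembles

Set $\hbar^2/2m=k_B=1$ and $\beta=1/T$. Let $\epsilon_0<\epsilon_1\le\dots$ be the eigenvalues of $-\Delta$ in a container $\Omega$ of volume $V$, and put $e_j=\epsilon_j-\epsilon_0$. We assume Weyl's law,

$$\#\{j:e_j\le E\}\sim \frac{V E^{3/2}}{6\pi^2}. \tag{1}$$

It holds for every bounded domain with hard (Dirichlet) walls [11], and for rectangular boxes with reflecting (Neumann) or periodic walls.

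In the grand canonical ensemble the fugacity $\xi=e^{-\alpha}$ is fixed by

$$N=\sum_j n_j,\qquad n_j=\frac{1}{e^{\alpha+\beta e_j}-1}. \tag{2}$$

In the canonical ensemble the particle number is exactly $N$. In either case the quantities of interest are

$$D=T\Big(\frac{\partial c_v}{\partial T}\Big)_{N,\Omega},\qquad z(N)=\inf_{T>0}D .$$

Dilating $\Omega$ only rescales $T$. Taking $N\to\infty$ with $\Omega$ fixed is therefore equivalent to taking it at fixed density.

Define

$$\Theta(t)=\sum_{j\ge0}e^{-te_j},\qquad S_m(\lambda)=\sum_{j\ge0}(\lambda+e_j)^{-m},\qquad P(x)=\operatorname{Prob}\Big(\sum_{j\ge1}\frac{E_j-1}{e_j}\le x\Big),$$

where the $E_j$ are independent exponential variables of mean one. With $L(u)=\sum_{j\ge1}[u/e_j-\log(1+u/e_j)]$, one has

$$\int_{\mathbb R} e^{-ux}P(x)\,dx=\frac{e^{L(u)}}u\quad(\operatorname{Re}u>0),\qquad P(x)=1+\frac1{2\pi i}\int_{\operatorname{Re}u=-e_1/2}e^{ux+L(u)}\frac{du}u. \tag{3}$$

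Since $e^{L}$ decays faster than any power on vertical lines, $P$ is smooth. All derivatives of $f=\log P$ tend to zero as $x\to+\infty$. The function $P$ is log-concave because the exponential law is, and $P'>0$ everywhere because $\sum_{j\ge1} 1/e_j=\infty$.

## 3 The slope in the thermodynamic limit

Write $g_s=\mathrm{Li}_s(\xi)$. Above the critical temperature the slope in the thermodynamic limit is [3]

$$\tilde D(\xi)=\frac{45}8\frac{g_{5/2}}{g_{3/2}}-\frac94\frac{g_{3/2}}{g_{1/2}}-\frac{27}8\frac{g_{3/2}^2\,g_{-1/2}}{g_{1/2}^3}. \tag{4}$$

Below it the slope is positive. The limit from the condensed side and the size of the jump are

$$D_+=\frac{45\,\zeta(5/2)}{8\,\zeta(3/2)}\approx2.88851,\qquad J=\frac{27\,\zeta(3/2)^2}{16\pi}\approx3.66577 .$$

Thus $\tilde D(1^-)=\tilde z:=D_+-J\approx-0.77726$. Appendix A proves that this is the lowest value:

$$\tilde D(\xi)\ge\tilde z\qquad(0<\xi<1). \tag{5}$$

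## 4 The slope for a finite number of particles

The container enters the limit of $z(N)$ through a single number,

$$\rho=\frac{\sup q}{q_\infty},\qquad q_\infty=\frac{32\pi^2}{V^2},\qquad q=\begin{cases}2S_3(\lambda)/S_2(\lambda)^3,\ \ \lambda>0&\text{(grand canonical)},\\ f'''(x),\ \ x\in\mathbb R&\text{(canonical)}.\end{cases} \tag{6}$$

**Theorem 1.** Assume (1). In either ensemble $1\le\rho<\infty$, and

$$\lim_{N\to\infty}z(N)=D_+-J\rho. \tag{7}$$

If the walls are hard and $\Omega$ is a box or has smooth boundary, with surface area $A$, then

$$z(N)=D_+-J\rho+(D_++J\rho)\,\frac{A}{6\,[\zeta(3/2)V]^{2/3}}\,\frac{\log N}{N^{1/3}}+O(N^{-1/3}). \tag{8}$$

A tooth therefore survives exactly when $\rho>1$. The logarithm in (8) has the same origin as the known surface shift of the critical temperature [5,9].

The continuous approximation corresponds to $S_2=\lambda^{-2}+V/(8\pi\sqrt\lambda)$. It gives $q/q_\infty=(1+4y)/(1+y)^3$ with $y=8\pi/(V\lambda^{3/2})$, which is the function of [4]. Its maximum is $256/243$, and $D_+-\frac{256}{243}J\approx-0.97337$ is the constant of [3]. Exact spectra behave differently.

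**Theorem 2.** With hard walls, the following hold in both ensembles.

1. For every bounded domain, $\rho\ge1+9/(4R^2\epsilon_0)>1$, where $\frac43\pi R^3=V$.
2. For every bounded convex domain, $\rho\ge1+A^2/(4V^2\epsilon_0)\ge1+\pi^{-2}$.
3. For the cube, $\rho>1.44$. In the grand canonical ensemble, $\rho>1.70$.
4. Over all bounded domains, $\rho$ is unbounded.

**Theorem 3.** For every rectangular box with reflecting walls, $\rho=1$ in both ensembles.

Periodic boxes have a tooth in the grand canonical ensemble. Indeed, let $k=\sqrt\lambda$ and sum over the nonzero lattice periods $n$. Poisson summation gives

$$\frac q{q_\infty}=\frac{1+\sum(1+k|n|)e^{-k|n|}}{\big(1+\sum e^{-k|n|}\big)^3},$$

which exceeds $1$ for large $k$. Table 1 collects the results.

| Walls | Container | Grand canonical | Canonical |
|---|---|---|---|
| hard | any | $<\tilde z$ | $<\tilde z$ |
| hard | convex | $<-1.148$ | $<-1.148$ |
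| hard | cube | $<-3.34$ | $<-2.39$ |
| periodic | any box | $<\tilde z$ | not decided here |
| reflecting | any box | $=\tilde z$ | $=\tilde z$ |

*Table 1. The limit of $z(N)$, with $\tilde z\approx-0.77726$.*

## 5 Conclusions

The minimal slope of the specific heat retains the shape of the container and the nature of its walls as $N\to\infty$. The tooth found in [3,4] is real for hard walls, and it persists when the particle number is fixed exactly. The value $-0.97337$, however, is attained by no convex hard-walled container and by no reflecting box. For the hard-walled cube in the ensemble of [3], the tooth is more than thirteen times deeper than the continuous approximation predicts.

The constants in Theorem 2 are bounds and are not claimed to be sharp. The best constant for convex containers remains open. So do the canonical periodic box and reflecting containers other than boxes.

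## Appendix A. Minimum value in the thermodynamic limit

Put $y=g_{3/2}$ and

$$m=\frac{g_{3/2}g_{-1/2}-g_{1/2}^2}{g_{1/2}^3}\ge0,\qquad I=g_{5/2}-\frac{g_{3/2}^2}{g_{1/2}}\ge0 .$$

Then $dI/dy=ym$ and $-\tilde D=\frac{27}8ym-\frac{45}{8}I/y$.

We first show that $m\le m_c:=\zeta(3/2)/2\pi$. It suffices that $\Phi=m_cg_{1/2}^3+g_{1/2}^2-g_{3/2}g_{-1/2}$ has nonnegative Taylor coefficients $\Phi_n$ in $\xi$. Directly, $\Phi_n=0$ for $n\le2$ and $\Phi_3=m_c-2^{-3/2}>0$.

Write $g_{1/2}=\sqrt{\pi/\alpha}-p(\alpha)$, where $p$ is analytic for $|\operatorname{Im}\alpha|<2\pi$ and $p_0:=p(0)=-\zeta(1/2)\approx1.460355$. The formula $g_{-1/2}=\Gamma(3/2)\sum_{n\in\mathbb Z}(\alpha+2\pi in)^{-3/2}$ [12] gives

$$p'(\alpha)=\sqrt\pi\,\operatorname{Re}\sum_{n\ge1}(\alpha+2\pi in)^{-3/2}<0\qquad(\alpha\le0).$$

Let $\bar p=\alpha^{-1}\int_0^\alpha p$, so that $g_{3/2}=\zeta(3/2)-2\sqrt{\pi\alpha}+\alpha\bar p$. Up to a term analytic in the strip,

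$$\Phi=\frac{\pi(2-3m_cp)}\alpha+\sqrt{\frac\pi\alpha}\;Y,\qquad Y=3m_cp^2-2p-\frac{\bar p}2+2\alpha p' .$$

For $\alpha\le0$ we have $p_0\le\bar p\le p$. Hence $Y\ge3m_cp^2-\frac52p\ge3m_cp_0^2-\frac52p_0>-1$. Wrapping Cauchy's integral for $\Phi_n$ around the negative $\alpha$ axis gives, for $n\ge4$,

$$\Phi_n=\pi(2-3m_cp_0)+\int_0^\infty\frac{e^{-n\mu}\,Y(-\mu)}{\sqrt{\pi\mu}}\,d\mu>0.56-n^{-1/2}>0 .$$

Now (5) follows in three ranges of $y$.

- For $y\le0.55$, we have $-\tilde D\le\frac{27}8m_cy<0.772$.
- For $0.55\le y\le0.72$, compare with $\xi=0.4$. There $y<0.5$, $g_{1/2}<0.59$ and $g_{1/2}I\ge2^{-5/2}\xi^3+4\cdot3^{-5/2}\xi^4$, so $I>0.03$. Since $I$ increases, $-\tilde D<0.776$ in this range.
- For $y\ge0.72$, integrating $m\le m_c$ down from $y=\zeta(3/2)$ gives
$$-\tilde D\le\frac9{16}m_cy+\frac{45}{8y}\Big[\frac{m_c\zeta(3/2)^2}2-\zeta(5/2)\Big].$$
The right side is convex in $y$. It is below $0.772$ at $y=0.72$ and equals $-\tilde z$ at $y=\zeta(3/2)$. ∎

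## Appendix B. Calculations for large $N$

This appendix proves Theorem 1. In both ensembles, define $\alpha$ by (2) and set $\lambda=\alpha/\beta$. For fixed $N$, each $\lambda>0$ corresponds to exactly one $\beta$. If $\lambda$ is held fixed, then $\beta\to0$ as $N\to\infty$.

Put $v=V/(4\pi)^{3/2}$, $M=v\beta^{-3/2}$ and $\Theta_m(t)=\sum_{j\ge1}(te_j)^me^{-te_j}$. By (1),

$$\Theta_m(t)\sim c_mvt^{-3/2}\ \ (t\to0),\qquad\Theta_m(t)\le C_mt^{-3/2}e^{-3e_1t/4},\qquad c_m=\frac{\Gamma(m+3/2)}{\Gamma(3/2)}. \tag{9}$$

Introduce

$$\langle\phi\rangle=\sum_{j\ge0}\sum_{l\ge1}\frac{e^{-l(\alpha+\beta e_j)}}l\,\phi(j,l),\qquad K_{p,m}=\langle l^p(l\beta e_j)^m\rangle,\qquad a=\frac{K_{1,1}}{K_{2,0}},\qquad h=l(\beta e_j-a).$$

Then $N=K_{1,0}$ and $\langle hl\rangle=0$. Differentiating (2) gives $\beta\,d\alpha/d\beta=-a$. In the grand canonical ensemble it follows that $Nc_v=\langle h^2\rangle$ and

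$$ND=\langle h^3-2h^2\rangle=K_{0,3}-2K_{0,2}+2aK_{1,1}-3aK_{1,2}+3a^2K_{2,1}-a^3K_{3,0}. \tag{10}$$

In the canonical ensemble,

$$ND=-(2\beta^2\partial_\beta^2+\beta^3\partial_\beta^3)\log Z_N,\qquad Z_N=\Pi\prod_{j\ge1}(1-e^{-\beta e_j})^{-1}. \tag{11}$$

Here $\Pi$ is the probability that the excited levels, occupied independently at $\alpha=0$, hold at most $N$ particles.

Every sequence $(N,\beta)$ with $N\to\infty$ has a subsequence in one of the following three regimes.

### B.1 $\beta$ bounded below

The excited levels contribute $O(1)$ to (10), and $a=O(N^{-2})$. In the canonical ensemble $\Pi$ is bounded below, so the moments of $\beta$ times the energy are bounded. In both cases $D=O(1/N)$.

### B.2 $\beta\to0$ and $\lambda\to\infty$

We show that in both ensembles

$$D=\tilde D(\xi)+o(1). \tag{12}$$

Let $r=\min(1,\alpha)$, so that $\beta/r\to0$. By (9), for every $\varepsilon>0$,

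$$|\Theta_m(t)+\delta_{m0}-c_mvt^{-3/2}|\le\varepsilon t^{-3/2}+C_\varepsilon .$$

Also $g_{1-p}\le Cr^{-3/2}g_{5/2-p}$ for $0\le p\le4$. Summing over $l$ gives $K_{p,m}\sim c_mMg_{5/2-p}$. In particular,

$$K_{p,m}\asymp N\ \ (p\le1),\qquad K_{p,m}\asymp Nr^{3/2-p}\ \ (p\ge2),\qquad a\asymp r^{1/2},\qquad W:=Nr^{3/2}\to\infty .$$

Every term of (10) is $O(N)$, and substitution gives (12) in the grand canonical ensemble.

For the canonical ensemble, Fourier inversion gives

$$\log Z_N(\beta(1+s))=N(\alpha-as)+\langle e^{-sh}\rangle+\log H(s),$$

$$H(s)=\frac1{2\pi}\int_{-\pi}^\pi\exp\big[iN\theta+\langle e^{-sh}(e^{-il\theta}-1)\rangle\big]\,d\theta .$$

The first two terms reproduce (10). It therefore suffices to prove $H^{(m)}(0)/H(0)=o(N^{m/3})$ for $m=1,2,3$.

Put $\sigma^2=K_{2,0}$ and $\theta=\tau/\sigma$, and let $\varphi$ be the integrand at $s=0$. Since $K_{3,0}/\sigma^3\asymp W^{-1/2}$, we have $\varphi\to e^{-\tau^2/2}$. The variances $v_j=n_j(1+n_j)$ sum to $\sigma^2$ and satisfy $v_j^{3/2}\le K_{3,0}$, so eventually $v_j\le\sigma^2/8$. Concavity of the logarithm then gives

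$$|\varphi|=\prod_j\big(1+4v_j\sin^2\tfrac\theta2\big)^{-1/2}\le\big(1+\tau^2/2\pi^2\big)^{-4}.$$

Hence $\sigma H(0)\to(2\pi)^{-1/2}$.

The $s$-derivatives of the exponent are $B_m=\langle(-h)^m(e^{-il\theta}-1)\rangle$. Using $\langle hl\rangle=0$ for $m=1$, we find

$$\begin{aligned}|B_1|&\le\theta^2(K_{2,1}+aK_{3,0})\le C\tau^2N^{1/3}W^{-1/3},\\ |B_2|&\le C|\theta|(K_{1,2}+a^2K_{3,0})\le C|\tau|N^{2/3}W^{-1/6},\\ |B_3|&\le C|\theta|(K_{1,3}+a^3K_{4,0})\le C|\tau|NW^{-1/2}.\end{aligned}$$

Integrating $B_1$, $B_2+B_1^2$ and $B_3+3B_1B_2+B_1^3$ against $|\varphi|$ proves the claim.

### B.3 $\beta\to0$ and $\lambda$ bounded

All estimates here are uniform for $0<\lambda\le\Lambda$. Define

$$N_e=\sum_l\Theta_0(l\beta),\qquad b=\beta\sum_l\Theta_1(l\beta),\qquad F=\sum_l\frac{(\Theta_3-2\Theta_2)(l\beta)}l,\qquad x=\beta(N-N_e).$$

We use the Riemann-sum estimate

$$|\psi|+t|\psi'|\le Kt^{-1/2}e^{-e_1t/4}\quad\Longrightarrow\quad\beta\sum_{l\ge1}\psi(l\beta)=\int_0^\infty\psi\,dt+O(K\sqrt\beta). \tag{13}$$

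Applied to (2), it gives

$$x=X(\lambda)+O(\sqrt\beta),\qquad X(\lambda)=\frac1\lambda-\sum_{j\ge1}\frac\lambda{e_j(e_j+\lambda)} .$$

The function $X$ is a decreasing bijection from $(0,\infty)$ onto $\mathbb R$, so $x$ is bounded below. Let $Q(\lambda)$ denote $q(\lambda)$ in the grand canonical ensemble and $q(X(\lambda))$ in the canonical one. It is continuous, and $Q(0^+)=0$. We claim that

$$ND=F-b^3Q(\lambda)+O(1/\beta). \tag{14}$$

*Grand canonical ensemble.* By (13), $\beta^2K_{2,0}=S_2+O(\sqrt\beta)$ and $\beta^3K_{3,0}=2S_3+O(\sqrt\beta)$. By (9) and $1-e^{-l\alpha}\le l\alpha$,

$$K_{1,1}=b/\beta+O(1/\beta),\qquad K_{0,3}-2K_{0,2}=F+O(1/\beta).$$

Moreover $K_{1,m}=O(\beta^{-3/2})$ for $m\ge1$, $K_{2,1}=O(\beta^{-2})$ and $a=O(\sqrt\beta)$. Substitution in (10) gives (14).

*Canonical ensemble.* The product in (11) contributes exactly $F$. For the other factor, Cauchy's formula gives

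$$\Pi=1+\frac1{2\pi i}\int\frac{e^{\mathcal E}\,d\omega}{1-e^{-\omega}},\qquad\mathcal E=\omega(N-N_e)+\mathcal L,\qquad\mathcal L=\sum_l\frac{\Theta_0(l\beta)}l\,(e^{-l\omega}-1+l\omega).$$

The contour is $\operatorname{Re}\omega=-\beta e_1/2$, $|\operatorname{Im}\omega|\le\pi$. Put $\omega=\beta u$. Three estimates hold on it.

1. By (13), $\mathcal L=L(u)+O(|u|^2\sqrt\beta)$. Also $\beta/(1-e^{-\omega})=1/u+O(\beta)$.
2. For every $n$, $|e^{\mathcal L}|\le C_n|u|^{-n}$. Indeed $|e^{\mathcal L}|$ is its bounded value at $\operatorname{Im}u=0$ times $\prod_{j\ge1}(1+4v_j\sin^2(\beta\operatorname{Im}u/2))^{-1/2}$. Here $v_j\sim[\beta(e_j-e_1/2)]^{-2}$ for fixed $j$, and it suffices to keep $n$ factors.
3. At fixed $\omega$, the operator $\beta^m\partial_\beta^m$ replaces $\Theta_0$ by $(-1)^m\Theta_m$. Hence $\beta\partial_\beta\mathcal E=ub+O(|u|^2)$, and $\beta^m\partial_\beta^m\mathcal E=O(b|u|^2)$ for $m=2,3$.

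Now $b\asymp\beta^{-1/2}$ and $|e^{ux}|$ is bounded. Differentiating under the integral and comparing with (3) gives

$$\beta^m\partial_\beta^m\Pi=b^m\big[P^{(m)}(x)+O(\sqrt\beta)\big],\qquad 0\le m\le3 .$$

Since $P(x)$ is bounded below, $\beta^2\partial_\beta^2\log\Pi=O(1/\beta)$ and $\beta^3\partial_\beta^3\log\Pi=b^3f'''(x)+O(1/\beta)$. Since $f''''$ is bounded on right half-lines, $x$ may be replaced by $X(\lambda)$. This proves (14).

### B.4 Obtaining $z(N)$

By (9), $N_e\sim\zeta(3/2)M$, $F\sim D_+N_e$ and $b^3\sim JN_e/q_\infty$. Thus (14) becomes

$$D=\frac{N_e}N\Big[D_+-J\,\frac{Q(\lambda)}{q_\infty}+o(1)\Big]. \tag{15}$$

Here $N_e/N\le1+o(1)$, and $N_e/N\to1$ when $\lambda$ is bounded away from zero.

Take any $\lambda_n\to\infty$. Choose $N_n$ so large that $\alpha<1/n$ and $D$ is within $1/n$ of $D_+-JQ(\lambda_n)/q_\infty$. By (12), $D\to\tilde z$. Therefore

$$Q(\lambda)\to q_\infty\quad\text{as }\lambda\to\infty. \tag{16}$$

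Hence $1\le\rho<\infty$, and the supremum in (6) is attained if $\rho>1$.

Equation (15) at fixed $\lambda$ gives $\limsup z(N)\le D_+-J\rho$. Conversely, B.1, (12) with (5), and (15) give $\liminf D\ge D_+-J\rho$ in each of the three regimes. This proves (7).

For (8), Appendix C gives $\rho>1$. By the same case analysis, near-minimizers then have $\lambda$ in a fixed compact subset of $(0,\infty)$, which we take to contain a maximizer of $Q$. On that set $N=N_e+O(1/\beta)$.

For boxes and smooth domains the heat trace has a complete, termwise differentiable expansion [13]. It gives

$$\Theta_m(t)=c_mvt^{-3/2}-\frac{m!\,A}{16\pi t}+O(t^{-1/2}).$$

Split the sums at $l=1/\beta$ and put $\delta=A\log(1/\beta)/[16\pi\beta\,\zeta(3/2)M]$. Up to relative errors $O(\sqrt\beta)$,

$$N=\zeta(\tfrac32)M(1-\delta),\qquad b=\tfrac32\beta\,\zeta(\tfrac32)M\big(1-\tfrac23\delta\big),\qquad F=\tfrac{45}8\zeta(\tfrac52)M .$$

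Then (14) gives $D=D_+(1+\delta)-J(1-\delta)Q/q_\infty+O(N^{-1/3})$, where

$$\delta=\frac{A\,N^{-1/3}\log N}{6[\zeta(3/2)V]^{2/3}}+O(N^{-1/3}).$$

Minimizing over $\lambda$ proves (8). ∎

## Appendix C. Hard walls

### C.1 A bound common to both ensembles

For every spectrum obeying (1) and every $\lambda>0$,

$$\rho\ge\frac{V^2}{64\pi^2\,\lambda\,S_2(\lambda)^2}. \tag{17}$$

Let $\bar q=\sup q$. The claim is that $S_2^{-2}\le2\bar q\lambda$. In the grand canonical ensemble this follows from $(S_2^{-2})'=2q$ and $S_2^{-2}(0^+)=0$.

In the canonical ensemble put $w=-f''\ge0$. The function $w^2-2\bar qf'$ has derivative $2w(\bar q-q)\ge0$ and vanishes at $+\infty$. Hence $w\le\sqrt{2\bar qf'}$.

Consider the probability density proportional to $e^{f(x)-\lambda x}$. By (3), its variance is $S_2(\lambda)$. Integration by parts gives

$$\mathbb E f'=\lambda,\qquad\mathbb E(\lambda-f')^2=\mathbb Ew,\qquad\mathbb E[(x-\mathbb Ex)(\lambda-f')]=1 .$$

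The Cauchy–Schwarz inequality (in the form of the Cramér–Rao bound) and Jensen's inequality now give $1\le S_2\,\mathbb Ew\le S_2\sqrt{2\bar q\lambda}$. This proves (17).

### C.2 Proof of Theorem 2

*Parts 1 and 2.* Let $\Omega$ be convex, and let $d(x)$ be the distance to its boundary. Comparison with a supporting half-space bounds the diagonal of the heat kernel by $(4\pi t)^{-3/2}(1-e^{-d^2/t})$.

By the Brunn–Minkowski inequality, $s\mapsto|\{d>s\}|$ is log-concave. Its derivative at $0$ is $-A$, so $|\{d>s\}|\le Ve^{-sA/V}$. With $\ell=A/2V$,

$$S_2(k^2+\epsilon_0)=\int_0^\infty te^{-k^2t}\sum_je^{-t\epsilon_j}\,dt\le\frac1{8\pi k}\int_\Omega(1-e^{-2kd})\,dx\le\frac V{8\pi(k+\ell)}. \tag{18}$$

Taking $k=\epsilon_0/\ell$ in (17) gives

$$\rho\ge\frac{(k+\ell)^2}{k^2+\epsilon_0}=1+\frac{\ell^2}{\epsilon_0}.$$

The Pólya–Joó–Stachó inequality for convex sets, $\epsilon_0\le\pi^2A^2/4V^2$ [14], completes part 2.

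For any domain, $\sum_je^{-t\epsilon_j}$ is at most its value for the ball of equal volume [15]. So (18) holds with $\ell=3/2R$, which gives part 1.

*Part 3.* For the unit cube, $\epsilon_0=3\pi^2$ and the heat trace is $(\theta_0+\delta)^3$, where

$$\theta_0=(4\pi t)^{-1/2}-\tfrac12,\qquad\delta=(\pi t)^{-1/2}\sum_{n\ge1}e^{-n^2/t}.$$

Since $0<\theta_0+\delta\le(4\pi t)^{-1/2}$, the trace is at most $\theta_0^3+3\delta\,(\frac1{4\pi t}+\frac14)$. Hence

$$8\pi k\,S_2(k^2+3\pi^2)\le1-\frac3k+\frac{3\pi}{2k^2}-\frac\pi{k^3}+\sum_{n\ge1}e^{-2kn}\Big[6+\frac{3\pi(1+2kn)}{k^2}\Big].$$

At $k=6$ the right side is below $0.6165$, and (17) gives $\rho>1.44$.

In the grand canonical ensemble take $\lambda=3\pi^2$ in (6). This gives $\rho\ge\pi^4s_2'/(16s_1'^{\,3})$, where $s_1'$ and $s_2'$ are the sums of $|n|^{-4}$ and $|n|^{-6}$ over triples of positive integers. Each equals $(Z_3-3Z_2+3Z_1)/8$, where $Z_d$ is the same sum over $\mathbb Z^d\setminus\{0\}$. The classical values [16] of $(Z_3,Z_2,Z_1)$ are

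$$(16.5323,\ 6.02681,\ 2.16465)\qquad\text{and}\qquad(8.40192,\ 4.658914,\ 2.034686).$$

They give $s_1'<0.6183$ and $s_2'>0.06615$, so $\rho>1.70$.

*Part 4.* Attach to the unit cube a square tube of width $\varepsilon$ and length $\varepsilon^{-3}$. Then $V>1/\varepsilon$ and $\epsilon_0\le3\pi^2$. Imposing Neumann conditions on the cube and on both ends of the tube lowers all eigenvalues. Therefore

$$S_2(1+\epsilon_0)\le C+\sum_{m,n\ge1,\ l\ge0}\big[(m^2+n^2)\varepsilon^{-2}+l^2\varepsilon^6\big]^{-2}=O(1).$$

By (17), $\rho\ge c\,\varepsilon^{-2}$. ∎

## Appendix D. Reflecting walls

This appendix proves Theorem 3. Suppose that $\rho>1$, and consider a point where $q$ is maximal. In the grand canonical ensemble this point is some $\lambda$, and we set $w=1/S_2(\lambda)$. In the canonical ensemble it is some $x$, and we set $\lambda=f'(x)$ and $w=-f''(x)$. Define $k^2>\lambda$ by $k^2-3w/(2k^2)=\lambda$.

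We first prove three inequalities that hold at this point for any spectrum obeying (1).

- **(a)** $wS_2(k^2)\le1$.
- **(b)** $q<2.8\,w^{3/2}$.
- **(c)** Suppose $t^\nu e^{-\gamma t}\Theta(t)$ is nonincreasing and $\gamma<\lambda$. Then $q(\lambda-\gamma)\le\kappa w^2$, with $\kappa=9/8$ if $\nu=0$, and $\kappa=1-\nu/3$ if $1\le\nu\le3/2$.

We use an elementary sign rule. Suppose $\phi$ changes sign once, from negative to positive, and $\chi$ is positive and nonincreasing. Then $\int\chi\phi\ge0$ implies $\int\phi\ge0$.

### D.1 Grand canonical ensemble

Inequality (a) is immediate, and (b) follows from $S_3\le S_2^{3/2}$. The condition $q'(\lambda)=0$ reads $w^2S_4=qS_3$, that is,

$$\int_0^\infty\Theta(t)\,e^{-\lambda t}\,t^2(w^2t-3q)\,dt=0 .$$

By the sign rule, the integral is nonnegative when $\Theta$ is replaced by $t^{-\nu}e^{\gamma t}$. This gives $3q(\lambda-\gamma)\le(3-\nu)w^2$, and hence (c).

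### D.2 Canonical ensemble

*Sum rules.* Differentiating the first formula of (3) in $u$ and inverting gives the scaling form of the usual recursion for $Z_N$:

$$x=\int_0^\infty\big[\Theta(t)U(t)-\Theta_0(t)\big]\,dt,\qquad U(t)=\frac{P(x-t)}{P(x)} .$$

The $x$-derivatives of $U$ are $O(t)$ at $0$ and decay exponentially, so we may differentiate under the integral. With $m_j(x)=\int_0^\infty e^{-e_jt}U\,dt$, this gives

$$\sum_jm_j'=1,\qquad\sum_jm_j'''=0. \tag{19}$$

Put $y_j=e_j+f'(x)>0$. Integration by parts gives $m_j'=1-y_jm_j$. Differentiating twice more,

$$m_j'''=y_j^2+2w-(y_j^3+3wy_j+q)\,m_j. \tag{20}$$

Now compare $f$ with its cubic Taylor polynomial. Define

$$\Gamma(t)=\frac{wt^2}2+\frac{qt^3}6,\qquad\phi=e^{-\Gamma}\,\Gamma'\,(\Gamma'^2-3qt)=-(\partial_t^3+3w\partial_t+q)\,e^{-\Gamma}.$$

Taylor's formula and a Laplace transform give, for $q\ge0$,

$$\log U(t)=-\lambda t-\Gamma(t)+\int_0^t\frac{(t-s)^2}2\,[q(x)-q(x-s)]\,ds, \tag{21}$$

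$$\int_0^\infty e^{-yt}\phi\,dt=y^2+2w-(y^3+3wy+q)\int_0^\infty e^{-yt-\Gamma}dt. \tag{22}$$

*Positivity of $q$.* By (16), $q>0$ near $-\infty$. At a first zero of $q$, (21) gives $U<e^{-\lambda t-\Gamma}$. Then (20) and (22) give $m_j'''>\int e^{-y_jt-\Gamma}\Gamma'^3dt\ge0$ for every $j$, contradicting (19). So $q>0$ everywhere, and consequently $w>0$.

*Proof of (a).* Since $q>0$, we have $U\le e^{-\lambda t-wt^2/2}$. Put $\eta=k^2-\lambda=3w/2k^2$. Using $e^s\ge1+s$,

$$m_j'\ge w\int_0^\infty te^{-y_jt-wt^2/2}dt\ge w\int_0^\infty te^{-(e_j+k^2)t}\Big(1+\eta t-\frac{wt^2}2\Big)dt\ge\frac w{(e_j+k^2)^2}.$$

The last step uses $2\eta(e_j+k^2)\ge3w$. Summing over $j$ and using (19) proves (a).

*Proof of (b).* At the maximum of $q$, (21) gives $U\ge e^{-\lambda t-\Gamma}$. So (19), (20) and (22) imply

$$\int_0^\infty\Theta(t)\,e^{-\lambda t}\phi(t)\,dt\ge0. \tag{23}$$

Since $\Gamma'^2/t$ increases from $0$ to $\infty$, the sign rule applies to $\phi$ and gives $\int\phi\ge0$. By (22) at $y=0$, with $\hat q=q/w^{3/2}$, this says

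$$\int_0^\infty\exp\Big[-\frac{s^2/2+s^3/6}{\hat q^2}\Big]ds\le2 .$$

The left side increases with $\hat q$. Restricting to $s\le\hat q$ shows that it is at least $\frac56\hat q-\frac1{24}\hat q^2$, which exceeds $2$ at $\hat q=2.8$. This proves (b).

*Proof of (c).* Put $y=\lambda-\gamma$. By (23) and the sign rule, $\int t^{-\nu}e^{-yt}\phi\,dt\ge0$. With $g=\Gamma'^3/(y+\Gamma')$, integration by parts rewrites this as

$$0\le\int_0^\infty t^{-\nu}e^{-yt-\Gamma}\Big[g'-\frac{\nu g}t-3qt\Gamma'\Big]dt=-\int_0^\infty t^{-\nu}e^{-yt-\Gamma}\,\frac{qt\Gamma'\,E(s)}{(\beta_*+s+s^2/2)^2}\,dt .$$

Here $s=qt/w$, $\beta_*=qy/w^2$, and

$$\begin{aligned}E(s)={}&\beta_*(3\beta_*+\nu-3)+\big[\tfrac32\beta_*-2+\nu(1+\beta_*)\big]s+\big[\tfrac32\beta_*-1+\nu(\tfrac32+\tfrac{\beta_*}4)\big]s^2\\&+\big(\tfrac12+\tfrac34\nu\big)s^3+\big(\tfrac14+\tfrac\nu8\big)s^4 .\end{aligned}$$

If $1\le\nu\le3/2$ and $\beta_*\ge1-\nu/3$, all coefficients are nonnegative and $E>0$ for $s>0$. If $\nu=0$ and $\beta_*\ge9/8$, then $E\ge\frac{27}{64}-\frac5{16}s+\frac{11}{16}s^2>0$. Either case contradicts the inequality above, which proves (c).

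### D.3 Applying the inequalities to a box

For side lengths $L_i$, Poisson summation gives

$$\Theta(t)=\prod_{i=1}^3\frac{\vartheta(r_i)}{2r_i},\qquad r_i=\frac{\sqrt{\pi t}}{L_i},\qquad\vartheta(r)=r+\sum_{n\in\mathbb Z}e^{-\pi n^2/r^2}.$$

Put $c=\sum_i1/(kL_i)$ and $d=1/(kV^{1/3})$, so that $d\le c/3$. From $\vartheta\ge1+r$ and the inequality of arithmetic and geometric means,

$$S_2(k^2)\ge\frac{VG}{8\pi k},\qquad G=1+c+\frac{3\pi}2d^2+\pi d^3 .$$

By (a), $w\le8\pi k/(VG)$, and therefore $\lambda\ge k^2(1-12\pi d^3/G)$. Inequality (c) now gives

$$\rho\le\frac{2\kappa}{GB},\qquad B=G\Big(1-\frac\gamma{k^2}\Big)-12\pi d^3, \tag{24}$$

provided $B>0$, which also ensures $\gamma<\lambda$. There are three cases.

*Case 1: $c\le3/4$.* We have $\vartheta'\le\vartheta$. For $r\ge1$ this holds because $\vartheta/r$ decreases. For $r\le1$ it holds because $\vartheta'\le1+4\pi r\sum_{n\ge1}n^2e^{-\pi n^2}\le1+r$. Hence

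$$\frac{t\Theta'}\Theta\le-\frac32+\frac c2\sqrt{\pi k^2t}\le-\frac32+\frac c2\Big(1+\frac{\pi k^2t}4\Big).$$

So we may take $\nu=(3-c)/2$ and $\gamma=\pi ck^2/8$, which gives $2\kappa=1+c/3$. Since $d\le c/3\le1/4$,

$$B\ge(1+c)\Big(1-\frac{\pi c}8\Big)+\frac{3\pi}2d^2\Big(1-\frac{\pi c}8-8d\Big)\ge1+0.6c-1.1c^2\ge1-\frac c4 .$$

Thus $GB\ge(1+c)(1-c/4)>1+c/3$, and (24) gives $\rho<1$.

*Case 2: $c>3/4$ and $d\le3/8$.* Take $\nu=\gamma=0$. Then $2\kappa=9/4$ and $B=1+c+\frac{3\pi}2d^2-11\pi d^3$. Using $c\ge\max(3/4,3d)$ gives the following lower bounds.

| Range of $d$ | $G$ | $B$ |
|---|---|---|
| $[0,1/4]$ | $1.75$ | $1.50$ |
| $[1/4,1/3]$ | $2.09$ | $1.24$ |
| $[1/3,3/8]$ | $2.63$ | $0.96$ |

In each range $GB>9/4$, so $\rho<1$.

*Case 3: $d>3/8$.* Here $G>2.95$, so $w\le8\pi/(V^{4/3}dG)<22.8\,V^{-4/3}$. By (b), $q<305/V^2<q_\infty$, so $\rho<1$.

Each case contradicts $\rho>1$. Since $\rho\ge1$ by Theorem 1, we conclude that $\rho=1$. ∎
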